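\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\JP}{\textup{(J$_\Phi$)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A sharp Shnol' theorem for non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which growth conditions on a generalized eigenfunction force its eigenvalue into the spectrum, for measure perturbations of regular Dirichlet forms with jumps of arbitrary size. For every prescribed moment of the jump measure we give a necessary and sufficient condition on a decreasing radial weight. For general intrinsic metrics with compact balls, the bound $\|u\One_{B_r}\|=O(G(r))$ suffices if and only if $\int^\infty G(r)^2r^{-5}\rmd r<\infty$. The proof compares an arbitrary solution off the spectrum with a positive solution on a tree. We also prove a converse under ultracontractivity, and we show that for fractional Schr\"odinger operators no growth condition is needed.
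\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Shnol' \cite{Shnol,Simon}, a number $\lambda$ lies in the spectrum of a Schr\"odinger operator $H$ once $Hu=\lambda u$ has a non-trivial solution of moderate growth. Subexponential growth is enough for strongly local Dirichlet forms \cite{BLS} and for bounded graph Laplacians \cite{HK}. Frank, Lenz and Wingert \cite{FLW} introduced intrinsic metrics for all regular Dirichlet forms and extended this result to forms of finite jump size; see also \cite[Theorem 8.1]{Keller}. For unbounded jumps their criterion asks that $u^2$ have small integrals against the energy measures of cut-off functions, and they evaluate it for two families of kernels on $\RR^d$. Later, Han \cite{Han} gave a sufficient condition for polynomially decaying matrices on $\ZZ^d$. In another direction, \cite{BP,BD} compare $u$ with a ground state. To our knowledge, the growth that can be allowed in the presence of unbounded jumps has not been determined.

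The purpose of this paper is to determine it, in the setting of \cite{FLW}. The paper is organized as follows.

Sections \ref{sec:prelim} and \ref{sec:solutions} fix the framework. Long jumps are controlled by a moment $\int\Phi(\varrho)\rmd J$, where $\varrho$ is the metric, $J$ is the jump measure and $\Phi$ is any function increasing to infinity. Every intrinsic metric has such a moment with $\Phi(t)=t^2$, and finite jump size corresponds to $\Phi$ taking the value $\infty$. In Section \ref{sec:inequalities} we refine the Caccioppoli and Shnol' inequalities of \cite{BLS,FLW}, so that the long jumps gain a factor $1/\Phi$.

Section \ref{sec:chains} contains the central idea. We read the Shnol' inequality as a condition on the cuts of a network on the integers and send a flow through this network. It follows that every solution off the spectrum grows at least as fast as a positive solution at negative energy on a tree with the same moment bound (Theorem \ref{thm:comparison}).

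The main result, Theorem \ref{thm:main}, is deduced in Section \ref{sec:spectrum}. For a decreasing weight $w$, the condition $w(\varrho(o,\cdot))u\in L^2$ implies $\lambda\in\sigma(H)$ for all forms with moment $\Phi$ if and only if
\[
 \sum_{j} w(n_j)^2\prod_{i=1}^j\bigl(1+\eps\,\Phi(n_i-n_{i-1})\bigr)^2=\infty
\]
for all $\eps>0$ and all integers $0=n_0<n_1<\cdots$. No regularity of $\Phi$ or $w$ and no volume bound is assumed. In the same section we show that, under ultracontractivity, generalized eigenfunctions in the sense of \cite{FLW} exist for spectrally almost every $\lambda$ (Theorem \ref{thm:converse}). Their existence was left open by the problem at the end of \cite[Section 13]{FLW}.

In Section \ref{sec:examples} we make the criterion explicit. For general intrinsic metrics the optimal condition is
\[
 (1+\varrho(o,\cdot))^{-2}u\in L^2 .
\]
In terms of norms on balls, growth of order $r^2(\log r)^{-\beta}$ is allowed exactly when $\beta>1/2$ (Corollary \ref{cor:intrinsic}). So even the polynomial version of Shnol's theorem fails for unbounded jumps. The subexponential version holds exactly under an exponential moment (Corollary \ref{cor:classical}). These results are sharp for the class of forms with a given moment, while an individual form may do better. We show this for kernels with a pointwise polynomial bound (Theorem \ref{thm:poly}). In particular, every non-zero weak solution of $((-\Delta)^{\alpha/2}+\nu)u=\lambda u$ on $\RR^d$ has $\lambda$ in the spectrum.

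\section{Preliminaries on Dirichlet forms and metrics}\label{sec:prelim}

Here we collect what we need from \cite{FOT,FLW} and state the standing assumption. Section numbers of \cite{FLW} refer to the arXiv version.

\medskip

Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support, and let $(\calE,\calD)$ be a regular Dirichlet form on the real space $L^2=L^2(X,m)$.

\textbf{Notation.} The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For bilinear maps we abbreviate $(f,f)$ to $(f)$. The letter $C$ stands for constants that may change from line to line. We put $0\cdot\infty=0$ and $1/\infty=0$.

\subsection*{Energy measures}
Functions in $\calD$ are taken quasi-continuous. By the Beurling--Deny formula,
\[
 \calE(f,g)=\int\rmd\mu^{(c)}(f,g)+\int (f(x)-f(y))(g(x)-g(y))\rmd J+\int fg\rmd\mathfrak{k}.
\]
Here $\mathfrak{k}$ is the killing measure and $J$ is a symmetric measure on $X\times X$ minus the diagonal. The part $\mu^{(c)}$ is strongly local and obeys the Leibniz rule and the Cauchy--Schwarz inequality. We put
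\[
 \mu^{(b)}(f)(A):=\int_{A\times X}(f(x)-f(y))^2\rmd J,\qquad \mu^{(d)}:=\mu^{(c)}+\mu^{(b)}.
\]
The measures $\mu^{(c)}(f)$, $J(\cdot\times X)$ and $\mathfrak{k}$ do not charge sets of capacity zero. The space $\calD_{loc}$ consists of the functions that agree with an element of $\calD$ on each relatively compact open set. Those $f\in\calD_{loc}$ for which $\mu^{(b)}(f)$ is finite on compact sets form the space $\calD_{loc}^*$.

\subsection*{Intrinsic metrics}
A pseudo-metric $\varsigma$ is \emph{intrinsic} if there are Radon measures with $m_b+m_c\le m$ such that each function $f=\varsigma(\cdot,A)\wedge T$, $A\subset X$, $T>0$, lies in $\calD^*_{loc}\cap C(X)$ and has $\mu^{(b)}(f)\le m_b$ and $\mu^{(c)}(f)\le m_c$. We use the following results from \cite[Sections 3.2, 4 and 7]{FLW}.
\begin{itemize}
\item[(F1)] If $\varsigma$ is intrinsic and $|f(x)-f(y)|\le\varsigma(x,y)$ for all $x,y$, then $f\in\calD_{loc}^*$ and $\mu^{(d)}(f)\le m$.
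\item[(F2)] If $\varsigma$ is intrinsic, then so is every smaller pseudo-metric, and $\int_{A\times X}\varsigma^2\rmd J\le m(A)$ for measurable $A$.
\item[(F3)] If $\eta\in\calD^*_{loc}$, $|\eta|\le1$, $\mu^{(d)}(\eta)\le m$ and $f\in\calD$, then $\eta f\in\calD$ and $\calE(\eta f)\le2\calE(f)+2\|f\|^2$.
\item[(F4)] Let $\calE$ be a pure jump form with $J=j\,m\otimes m$, obtained by closure from the functions of finite energy in $C_c(X)$. Then a continuous pseudo-metric with $\int\varsigma(x,y)^2j(x,y)\rmd m(y)\le1$ for all $x$ is intrinsic.
\end{itemize}

\subsection*{Moments of the jump measure}
A \emph{moment function} is a non-decreasing $\Phi:[1,\infty)\to[1,\infty]$ with $\Phi(1)=1$ and $\Phi(t)\to\infty$ as $t\to\infty$. We work under the following assumption.
\begin{itemize}
\item[\JP] $\varrho$ is a finite pseudo-metric on $X$ and $\varrho\wedge1$ is intrinsic. With $|x|:=\varrho(o,x)$ for a fixed $o\in X$, the balls $B_r:=\{x:|x|\le r\}$ are compact. For some $C_\Phi<\infty$ and all measurable $A$,
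\[
 \int_{(A\times X)\cap\{\varrho>1\}}\Phi(\varrho(x,y))\rmd J\le C_\Phi\, m(A).
\]
\end{itemize}
Note that $\varrho$ is continuous and that $B_r=\emptyset$ for $r<0$.

\begin{example}\label{ex:intrinsic}
By (F2), a finite intrinsic metric with compact balls satisfies \JP\ with $\Phi(t)=t^2$. If its jump size is at most $s\ge1$, that is, $J(\{\varrho>s\})=0$, we may take $\Phi=1$ on $[1,s]$ and $\Phi=\infty$ on $(s,\infty)$.
\end{example}

The symmetry of $J$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:schur}
 \int_{\{\varrho>t\}}|f(x)g(y)|\rmd J\le \frac{C_\Phi}{\Phi(t)}\|f\|\,\|g\|\qquad(t\ge1).
\end{equation}
By a \emph{cut-off function} we mean an $\eta:X\to[0,1]$ with compact support and $|\eta(x)-\eta(y)|\le\varrho(x,y)$. Applying (F1) to $\varrho\wedge1$, we see that $\mu^{(d)}(\eta)\le m$.

\section{Measure perturbations and solutions}\label{sec:solutions}

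In this section we introduce the operators and their solutions, and we compute the commutator with a cut-off function.

\medskip

As in \cite[Section 9]{FLW}, let $\nu^\pm$ be measures charging no set of capacity zero, with
\[
 \int f^2\rmd\nu^-\le q\,\calE(f)+C_q\|f\|^2\qquad(f\in\calD)
\]
for some $q\in(0,1)$ and $C_q\ge0$. Write $\nu=\nu^+-\nu^-$. The form $h:=\calE+\nu$ on $\calD(h):=\calD\cap L^2(\nu^+)$ is closed. Let $H$ be the associated self-adjoint operator in the $L^2$-closure $\calH$ of $\calD(h)$. With $\|f\|_+^2:=\calE(f)+\int f^2\rmd\nu^++\|f\|^2$ we have, for $\lambda\in\RR$,
\begin{equation}\label{eq:coercive}
\begin{gathered}
 |h(f,g)|\le C\|f\|_+\|g\|_+,\\
 (1-q)\|f\|_+^2\le(h-\lambda)(f)+(C_q+|\lambda|+1)\|f\|^2.
\end{gathered}
\end{equation}
Let $\calD_c(h)$ be the set of compactly supported elements of $\calD(h)$, and define $\calD_{loc}(h)$ like $\calD_{loc}$. By (F3), a cut-off function $\eta$ multiplies $\calD_{loc}(h)$ into $\calD_c(h)$, and $\|\eta f\|_+\le2\|f\|_+$ for $f\in\calD(h)$.

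\begin{definition}
A \emph{solution} for $\lambda\in\RR$ is a non-zero $u\in\calD_{loc}(h)$ such that, for every $\varphi\in\calD_c(h)$, the jump integral in $h(u,\varphi)$ converges absolutely and $h(u,\varphi)=\lambda(u,\varphi)$. Its \emph{growth function} is
\[
 M(r):=\|u\One_{B_r}\|.
\]
We call $u$ \emph{spectral} if $u\in\ker(H-\lambda)$ or $\lambda\in\sigma_{ess}(H)$. In both cases $\lambda\in\sigma(H)$.
\end{definition}

The \emph{generalized eigenfunctions} of \cite{FLW} are the solutions that lie in $\calD^*_{loc}$; for these, absolute convergence is automatic. Our sufficient conditions apply to all solutions, and our counterexamples are generalized eigenfunctions.

\begin{lemma}\label{lem:commutator}
Let $\eta$ be a cut-off function and $v\in\calD(h)$. Let $f$ be a solution or an element of $\calD(h)$. Then $h(\eta f,v)-h(f,\eta v)$ equals
\begin{align*}
 K_\eta(f,v):={}&\int f\rmd\mu^{(c)}(\eta,v)-\int v\rmd\mu^{(c)}(\eta,f)\\
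 &+\int(\eta(x)-\eta(y))\bigl(f(y)v(x)-f(x)v(y)\bigr)\rmd J,
\end{align*}
where the integrals converge absolutely. Moreover,
\begin{equation}\label{eq:diagonal}
 K_\eta(f,\eta f)=\int f^2\rmd\mu^{(c)}(\eta)+\int f(x)f(y)(\eta(x)-\eta(y))^2\rmd J.
\end{equation}
For a solution $u$ we thus have $(h-\lambda)(\eta u,v)=K_\eta(u,v)$.
\end{lemma}

\begin{proof}
The terms with $\mathfrak{k}$ and $\nu^\pm$ cancel. The local terms come from the Leibniz rule. They converge because $\mu^{(c)}(\eta)\le m$ has compact support. The last integrand in $K_\eta(f,v)$ is the difference of the jump integrands of $h(\eta f,v)$ and $h(f,\eta v)$, both of which are integrable. Inserting $v=\eta f$ and using the Leibniz rule again gives \eqref{eq:diagonal}. Finally, $h(u,\eta v)=\lambda(\eta u,v)$ for a solution.
\end{proof}

Formula \eqref{eq:diagonal} is a form of the ground state representation in \cite[Section 10]{FLW}.

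\section{Caccioppoli- and Shnol'-type inequalities}\label{sec:inequalities}

We follow the scheme of \cite{BLS} and \cite[Sections 11 and 12]{FLW}. The difference is that we keep the contribution of distant points as a bilinear expression, to be estimated later.

\medskip

Assume \JP\ and let $u$ be a solution for $\lambda$. For $l\ge0$ and $s\ge6$ put $S=S_{l,s}:=B_{l+s}\setminus B_{l-s}$ and
\begin{align*}
 T(l,s)&:=\sup_{\|v\|\le1}\int_{B_{l+4}\times(X\setminus B_{l+s})}|v(x)u(y)|\rmd J,\\
 R=R(l,s)&:=\|u\One_{S}\|+\frac{M(l)}{\Phi(s-5)}+T(l,s)\in[0,\infty].
\end{align*}
We use the cut-off functions
\[
 \eta_l(x):=\bigl((l+1-|x|)\wedge1\bigr)^+,\qquad \chi_l(x):=\bigl((4-\bigl||x|-l\bigr|)\wedge1\bigr)^+.
\]
All constants in this section are independent of $l$ and $s$.

Let $\Lambda$ be the symmetric set of pairs with $\varrho(x,y)>1$, $|x|\wedge|y|\le l+4$ and $|x|\vee|y|\ge l-4$. Then
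\begin{equation}\label{eq:long}
 \int_\Lambda|v(x)u(y)|\rmd J\le CR\,\|v\|\qquad(v\in L^2).
\end{equation}
Indeed, for $y\in S$ use \eqref{eq:schur} with $t=1$. For $y\in B_{l-s}$ we have $|x|\ge l-4$, so \eqref{eq:schur} applies with $t=s-5$. For $y\notin B_{l+s}$ we have $x\in B_{l+4}$, and this part is at most $T(l,s)\|v\|$.

\begin{lemma}\label{lem:caccioppoli}
We have $\|\chi_lu\|_+\le CR(l,s)$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_l$ and express $(h-\lambda)(\chi u)$ by \eqref{eq:diagonal}. If $\chi(x)\ne\chi(y)$, then one of the two points, by symmetry $x$, satisfies $||x|-l|<4$. If also $\varrho(x,y)\le1$, both points are in $S$. These pairs and the local term together contribute at most
\[
 \int_Su^2\rmd\mu^{(d)}(\chi)\le\|u\One_S\|^2.
\]
The other pairs lie in $\Lambda$. By \eqref{eq:long} with $v=u\One_S$ they contribute at most $CR^2$. Now apply \eqref{eq:coercive}.
\end{proof}

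\begin{theorem}\label{thm:inequality}
For all $v\in\calD(h)$,
\[
 |(h-\lambda)(\eta_lu,v)|\le CR(l,s)\,\|v\|_+.
\]
\end{theorem}

\begin{proof}
Write $\eta=\eta_l$, $\chi=\chi_l$ and $g=(1-\chi)u$. By Lemma \ref{lem:commutator},
\[
 (h-\lambda)(\eta u,v)=K_\eta(\chi u,v)+K_\eta(g,v).
\]
The first term equals $h(\eta\chi u,v)-h(\chi u,\eta v)$. Its modulus is at most $C\|\chi u\|_+\|v\|_+$, and Lemma \ref{lem:caccioppoli} applies.

The function $g$ vanishes on the open set $\{||x|-l|<3\}$, whereas $\mu^{(c)}(\eta)$ is carried by $\{l\le|x|\le l+1\}$. Hence the local terms of $K_\eta(g,v)$ vanish. If $\eta(x)\ne\eta(y)$, then $|x|\wedge|y|<l+1$ and $|x|\vee|y|>l$. So either $\varrho(x,y)\le1$ and $g(x)=g(y)=0$, or $(x,y)\in\Lambda$. Thus $|K_\eta(g,v)|\le2\int_\Lambda|v(x)u(y)|\rmd J$, and \eqref{eq:long} completes the proof.
\end{proof}

\begin{corollary}\label{cor:nonspectral}
If $u\in L^2$, then $u\in\ker(H-\lambda)$. If $u$ is not spectral, then there are integers $l_0\ge0$ and $s_0\ge6$ such that
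\begin{equation}\label{eq:cut}
 0<M(l)\le C\bigl(\|u\One_{S_{l,s}}\|+T(l,s)\bigr)\qquad(l\ge l_0,\ s\ge s_0).
\end{equation}
\end{corollary}

\begin{proof}
Let $u\in L^2$. Then $\eta_lu\to u$, so $u\in\calH$. By \eqref{eq:schur}, $\limsup_{l\to\infty}R(l,s)\le C\|u\|/\Phi(s-5)$. Letting $l\to\infty$ and then $s\to\infty$ in Theorem \ref{thm:inequality}, we find $(u,(H-\lambda)v)=0$ for all $v$ in the domain of $H$. This proves the first claim.

Now let $u$ not be spectral. Then $u\notin L^2$ and $\lambda\notin\sigma_{ess}(H)$. Let $P$ be the orthogonal projection onto the finite-dimensional space $\ker(H-\lambda)$. For $f\in\calD(h)$, testing with $v=(H-\lambda)^{-1}(1-P)f$ shows
\[
 \|(1-P)f\|\le C\sup_{\|v\|_+\le1}|(h-\lambda)(f,v)|.
\]
Choose $r_0$ such that $\|g\|\le2\|g\One_{B_{r_0}}\|$ for all $g\in\ker(H-\lambda)$. Then $\|f\|\le3\|(1-P)f\|+2\|f\One_{B_{r_0}}\|$. For $f=\eta_lu$, Theorem \ref{thm:inequality} gives
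\[
 M(l)\le CR(l,s)+2M(r_0).
\]
It remains to choose $s_0$ with $C/\Phi(s_0-5)\le1/4$ and $l_0$ with $M(l_0)>8M(r_0)$.
\end{proof}

\section{Chains and comparison with trees}\label{sec:chains}

In this section we describe the slowest possible growth of solutions that are not spectral.

\begin{definition}
A \emph{chain} is a sequence of integers $0=n_0<n_1<\cdots$ with $\Phi(n_i-n_{i-1})<\infty$ for all $i$. For $\eps>0$ we put
\[
 \Pi_j=\Pi_j^\eps:=\prod_{i=1}^j\bigl(1+\eps\,\Phi(n_i-n_{i-1})\bigr).
\]
A \emph{random chain} is a chain-valued random variable for which each $n_j$ takes only finitely many values. Its \emph{profile} is
\[
 V_\eps(r):=\EE\sum_{j:\,n_j\le r}(\Pi_j^\eps)^2 .
\]
\end{definition}

\begin{theorem}\label{thm:comparison}
Let $\Phi$ be a moment function.
\begin{itemize}
\item[(a)] Assume \JP\ and let $u$ be a solution that is not spectral. Then there are $\eps>0$ and a random chain with $V_\eps(r)\le C(1+M(r)^2)$ for all $r\ge0$.
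\item[(b)] Given $\eps>0$ and a random chain, there is a bounded Dirichlet form on a locally finite tree that satisfies \JP\ and has, with $\nu=0$, a positive generalized eigenfunction for some $\lambda<0$ such that $M(r)^2\le V_\eps(r)$ for all $r$. If $\Phi(t)\ge t^2$, the metric $\varrho$ itself is intrinsic. If the chain is deterministic, the tree is the path $\NN_0$ with counting measure.
\end{itemize}
\end{theorem}

We will repeatedly use a consequence of the layer cake formula:
\begin{itemize}
\item[(L)] If $a,b$ are measures on $\RR$ with $a((-\infty,r])\le b((-\infty,r])$ for all $r$, then $\int\psi\rmd a\le\int\psi\rmd b$ for every non-increasing $\psi:\RR\to[0,\infty]$.
\end{itemize}

Part (a) rests on the next lemma. One should think of $c(k,n)$ as the capacity of an edge from $k$ to $n$. Mass is multiplied whenever it moves, and it may enter an edge at any point that the edge passes over.

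\begin{lemma}\label{lem:flow}
Let $c(k,n)\ge0$ be given for all integers $k<n$. Let $(D_l)_{l\ge l_0}$ be a non-decreasing sequence in $(0,\infty)$ and let $\gamma>0$. Assume that for all integers $l\ge l_0$
\begin{equation}\label{eq:network}
 \sum_{k<n\le l}c(k,n)\,\Phi(n-k)^2\le D_l,\qquad \sum_{k\le l<n}c(k,n)\ge\gamma D_l.
\end{equation}
Put $\eps:=1\wedge(\gamma/5)$ and $\kappa(t):=(1+\eps\Phi(t))^2$. Then there are random integers $l_0=p_0<p_1<\cdots$, each taking finitely many values, such that $\Phi(p_i-p_{i-1})<\infty$ and
\[
 \EE\sum_{j:\,p_j\le l}\ \prod_{i=1}^j\kappa(p_i-p_{i-1})\le CD_l\qquad(l\ge l_0).
\]
\end{lemma}

\begin{proof}
Note that $\kappa-1\le3\eps\Phi^2$ and $\kappa\le4\Phi^2$. Put $f(k,n):=0$ for $k<l_0$. For $l=l_0,l_0+1,\dots$ we construct numbers $f(l,n)\ge0$, $n>l$, only finitely many of them non-zero, such that
\begin{align}
 \sum_{n>l}f(l,n)&=b_l,\label{eq:balance}\\
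 \sum_{k\le l}f(k,n)&\le\sum_{k\le l}c(k,n)\qquad(n>l),\label{eq:capacity}
\end{align}
where $b_{l_0}:=\eps D_{l_0}$ and $b_l:=\sum_{k<l}f(k,l)\kappa(l-k)$ for $l>l_0$.

Suppose this has been done for all indices below $l$. For fixed $n\le l$, the function $k\mapsto\Phi(n-k)^2$ is non-increasing on $\{k<n\}$. So \eqref{eq:capacity}, (L) and \eqref{eq:network} give
\begin{equation}\label{eq:cost}
 \sum_{k<n\le l}f(k,n)\Phi(n-k)^2\le D_l.
\end{equation}
We compute $b_{l_0}+\dots+b_l$ in two ways, by \eqref{eq:balance} and by the definition of the $b_n$:
\[
 b_l+\sum_{k<n\le l}f(k,n)+\sum_{k<l<n}f(k,n)=b_{l_0}+\sum_{k<n\le l}f(k,n)\kappa(n-k).
\]
Together with \eqref{eq:cost} this yields
\[
 b_l+\sum_{k<l<n}f(k,n)\le\eps D_{l_0}+3\eps D_l<\gamma D_l\le\sum_{k\le l<n}c(k,n).
\]
The unused capacities $r_n:=\sum_{k\le l}c(k,n)-\sum_{k<l}f(k,n)$, $n>l$, are non-negative by \eqref{eq:capacity}. By the last inequality their sum exceeds $b_l$. We can therefore choose $0\le f(l,n)\le r_n$ with finite support and sum $b_l$. This completes the induction.

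Let $(p_j)$ be the Markov chain that starts at $l_0$ and moves from $l$ to $n$ with probability $f(l,n)/b_l$. If $f(l,n)>0$, then $b_n>0$, so the chain is well defined; also $\Phi(n-l)<\infty$ by \eqref{eq:cost}. The numbers
\[
 e_n:=\EE\sum_j\One_{\{p_j=n\}}\prod_{i=1}^j\kappa(p_i-p_{i-1})
\]
satisfy $e_{l_0}=1$ and, for $n>l_0$,
\[
 e_n=\sum_{l_0\le k<n,\ b_k>0}e_k\,\frac{f(k,n)}{b_k}\,\kappa(n-k).
\]
Hence $e_n=b_n/b_{l_0}$, and \eqref{eq:cost} gives $\sum_{n\le l}e_n\le1+4D_l/b_{l_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
(a) Take $l_0$ and $s=s_0$ from Corollary \ref{cor:nonspectral}. For $n\in\ZZ$ put $F_n:=B_n\setminus B_{n-1}$ and $A_n:=M(n)^2$. For $k<n$ define
\[
 c(k,n):=\One_{\{n=k+1\}}(A_{k+s}-A_{k-s})+\int_{F_{k+4}\times F_{n+s}}\frac{u(y)^2}{\Phi(\varrho(x,y))}\rmd J.
\]
On $F_{k+4}\times F_{n+s}$ we have $\varrho>n-k\ge1$. Since $\Phi(1)=1$, assumption \JP\ gives
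\begin{align*}
 \sum_{k<n\le l}c(k,n)\Phi(n-k)^2
 &\le\sum_{k<l}(A_{k+s}-A_{k-s})+\int_{(X\times B_{l+s})\cap\{\varrho>1\}}u(y)^2\Phi(\varrho)\rmd J\\
 &\le(2s+C_\Phi)A_{l+s}=:D_l.
\end{align*}
On the other hand,
\[
 \sum_{k\le l<n}c(k,n)=\|u\One_{S_{l,s}}\|^2+\int_{B_{l+4}\times(X\setminus B_{l+s})}\frac{u(y)^2}{\Phi(\varrho)}\rmd J.
\]
Apply the Cauchy--Schwarz inequality to $|v(x)|\Phi(\varrho)^{1/2}$ and $|u(y)|\Phi(\varrho)^{-1/2}$. It shows that $T(l,s)^2$ is at most $C_\Phi$ times the last integral. By \eqref{eq:cut},
\[
 0<A_{l+s}\le A_l+\|u\One_{S_{l,s}}\|^2\le C\sum_{k\le l<n}c(k,n)\qquad(l\ge l_0).
\]
Thus \eqref{eq:network} holds. With $\eps$ and $(p_j)$ from Lemma \ref{lem:flow}, consider the random chain
\[
 0,\ 1,\ \dots,\ l_0+s=p_0+s,\ p_1+s,\ p_2+s,\ \dots
\]
The initial unit steps change the products by a constant factor. So $V_\eps$ is bounded on $[0,l_0+s]$, and $V_\eps(r)\le C(1+D_{\lfloor r\rfloor-s})\le C(1+M(r)^2)$ for larger $r$.

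\smallskip

(b) Let $X$ be the set of initial segments $x=(n_0,\dots,n_j)$ of positive probability, let $m(x)$ be this probability, and let $o=(0)$. Join $x$ to each child $y=(n_0,\dots,n_{j+1})$ by an edge of length $t(y):=n_{j+1}-n_j$, and let $\varrho$ be the path metric. Then $|x|=n_j$, balls are finite, and the children of $x$ have total mass $m(x)$. On such an edge put
\[
 J(x,y)=J(y,x):=\frac{m(y)}{2\Phi(t(y))},
\]
and let $J=0$ off the edges. For every $x$, summing over its neighbours gives $\sum_yJ(x,y)\Phi(\varrho(x,y))\le m(x)$. Hence $\calE(f)=\sum_{x,y}J(x,y)(f(x)-f(y))^2$ is a bounded regular Dirichlet form. By (F4), \JP\ holds, and $\varrho$ is intrinsic if $\Phi(t)\ge t^2$.

Put $\delta:=\eps^2/(1+\eps)$, $u(o):=1$ and $z(o):=\delta$. For a child $y$ of $x$ put
\[
 u(y):=\bigl(1+z(x)\Phi(t(y))\bigr)u(x),\qquad z(y):=\delta+\frac{z(x)}{1+z(x)\Phi(t(y))}.
\]
As $\delta+\eps/(1+\eps)=\eps$, induction gives $0<z\le\eps$. Therefore $0<u(n_0,\dots,n_j)\le\Pi_j$ and $M(r)^2\le V_\eps(r)$. Moreover, $2J(x,y)(u(y)-u(x))=m(y)z(x)u(x)$, so
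\[
 \frac{2}{m(y)}\sum_{y'}J(y,y')(u(y)-u(y'))=z(x)u(x)-z(y)u(y)=-\delta u(y).
\]
At the root the left side equals $-z(o)u(o)=-\delta u(o)$. Since the tree is locally finite, $u\in\calD_{loc}^*$. Thus $u$ is a generalized eigenfunction for $\lambda=-\delta$.
\end{proof}

\section{The spectrum and the growth of solutions}\label{sec:spectrum}

We now characterize the weights for which Shnol's theorem holds, and then turn to the existence of generalized eigenfunctions.

\begin{definition}
A \emph{weight} is a non-increasing function $w:[0,\infty)\to(0,\infty)$. It is \emph{$\Phi$-admissible} if
\[
 \sum_{j=0}^\infty w(n_j)^2\,(\Pi_j^\eps)^2=\infty
\]
for every chain and every $\eps>0$.
\end{definition}

\begin{theorem}\label{thm:main}
For a moment function $\Phi$ and a weight $w$ the following are equivalent.
\begin{enumerate}
\item[(i)] The weight $w$ is $\Phi$-admissible.
\item[(ii)] Whenever \JP\ holds and $u$ is a solution for $\lambda$ with $w(|\cdot|)u\in L^2$, we have $\lambda\in\sigma(H)$. More precisely, $u\in\ker(H-\lambda)$ if $u\in L^2$, and $\lambda\in\sigma_{ess}(H)$ otherwise.
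\item[(iii)] No bounded nearest-neighbour Dirichlet form on $\ell^2(\NN_0)$ satisfying \JP\ has, with $\nu=0$, a positive generalized eigenfunction $u$ for some $\lambda<0$ with $w(|\cdot|)u\in\ell^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Corollary \ref{cor:nonspectral} it suffices to show that $u$ is spectral. If it is not, Theorem \ref{thm:comparison}(a) and (L) provide $\eps>0$ and a random chain with
\[
 \EE\sum_jw(n_j)^2\Pi_j^2\le C\bigl(w(0)^2+\|w(|\cdot|)u\|^2\bigr)<\infty.
\]
The series then converges for almost every realization, contrary to (i).

(ii)$\Rightarrow$(iii). This holds because $H\ge0$ when $\nu=0$.

(iii)$\Rightarrow$(i). Suppose the series converges for some chain and some $\eps$. Theorem \ref{thm:comparison}(b) and (L) give a positive generalized eigenfunction on $\NN_0$ for some $\lambda<0$ with $\|w(|\cdot|)u\|^2\le\sum_jw(n_j)^2\Pi_j^2<\infty$.
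\end{proof}

The compactness of balls cannot simply be omitted. For the Dirichlet Laplacian on $(0,1)$, the function $e^x$ is a bounded solution for $\lambda=-1$.

\medskip

The expansion theorem of \cite{BS} yields functions that solve the eigenvalue equation against those $f$ for which both $f$ and $Hf$ decay. The problem in \cite[Section 13]{FLW} asks whether these are generalized eigenfunctions. We show that generalized eigenfunctions with the same growth do exist. No metric is needed here. The proof is in the appendix.

\begin{theorem}\label{thm:converse}
Assume that $e^{-tH}$ is bounded from $\calH$ to $L^\infty$ for some $t>0$, and let $W\in L^2$. Then, for all $\lambda$ outside a Borel set $Z$ with $\One_Z(H)=0$, there is a generalized eigenfunction $u$ for $\lambda$ with $Wu\in L^2$.
\end{theorem}

The two theorems together describe the spectrum.

\begin{corollary}
Assume \JP\ and the semigroup bound of Theorem \ref{thm:converse}. Let $w$ be $\Phi$-admissible with $w(|\cdot|)\in L^2$. Then $\sigma(H)$ is the closure of the set of $\lambda$ that have a generalized eigenfunction $u$ with $w(|\cdot|)u\in L^2$.
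\end{corollary}

\section{Applications and examples}\label{sec:examples}

We first evaluate the criterion for the most common moments. Then we consider kernels with pointwise bounds.

\medskip

One observation will be used several times:
\begin{equation}\label{eq:necessary}
 \liminf_{\NN\ni n\to\infty}w(n)\Phi(n)=0\quad\Longrightarrow\quad w\text{ is not $\Phi$-admissible}.
\end{equation}
Indeed, $\Phi$ is then finite. With $\eps=1$ we choose $n_{j+1}>n_j$ successively so that $w(n_{j+1})\Pi_{j+1}\le2w(n_{j+1})\Phi(n_{j+1})\Pi_j\le2^{-j}$.

\subsection{Regular moments and general intrinsic metrics}
Call $\Phi$ \emph{regular} if it is finite, $\log\Phi$ is concave and $t^{-1}\log\Phi(t)\to0$. Examples are $t^p$ with $p>0$ and $\exp(t^\beta-1)$ with $0<\beta<1$. Such functions are familiar from the study of inverses of matrices with off-diagonal decay \cite{Jaffard,GL}.

\begin{theorem}\label{thm:regular}
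Let $\Phi$ be regular.
\begin{itemize}
\item[(a)] A weight $w$ is $\Phi$-admissible if and only if $\inf_{r\ge1}w(r)\Phi(r)>0$.
\item[(b)] Let $G:[0,\infty)\to(0,\infty)$ be non-decreasing. Every solution with $M=O(G)$ is spectral, whenever \JP\ holds, if and only if
\[
 \sum_{n=1}^\infty\frac{G(n)^2-G(n-1)^2}{\Phi(n)^2}<\infty.
\]
If the series diverges, there is a counterexample as in Theorem \ref{thm:comparison}(b).
\end{itemize}
\end{theorem}

\begin{proof}
Regularity implies $\Phi(r+1)/\Phi(r)\to1$.

(a) Necessity follows from this and \eqref{eq:necessary}. For sufficiency we may assume $\eps\le1$. Choose $t_0$ with $\Phi(t_0)\ge2/\eps$, and then $n_*\ge1$ with $\Phi(n+t_0)\le(1+\eps)\Phi(n)$ for $n\ge n_*$. For such $n$ and $t\ge t_0$, concavity gives
\[
 \Phi(n+t)\le\Phi(t)\,\frac{\Phi(n+t_0)}{\Phi(t_0)}\le\eps\,\Phi(t)\Phi(n).
\]
Hence $\Phi(n+t)\le(1+\eps\Phi(t))\Phi(n)$ for all $n\ge n_*$ and $t\ge1$. Along any chain, $\Pi_j/\Phi(n_j)$ is therefore eventually non-decreasing, and $w(n_j)\Pi_j$ does not tend to zero.

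(b) Put $g_n:=G(n)^2-G(n-1)^2$. If the series converges and $M=O(G)$, then (L) gives $\sum_n(M(n)^2-M(n-1)^2)\Phi(n)^{-2}<\infty$. So $u/\Phi(1+|\cdot|)\in L^2$, and (a) and Theorem \ref{thm:main} apply.

If the series diverges, we build a random chain with $\eps=1$, starting from $n_0=N_0=0$. Suppose $n_0,\dots,n_j$ are defined, with $n_j\le N_j$ and $\Pi_j\le Q_j$ for constants $N_j,Q_j$. Choose $N_{j+1}$ so that
\[
 Z_j:=\sum_{N_j<n\le N_{j+1}}g_n\Phi(n)^{-2}\ge4Q_j^2.
\]
Independently of the past, let $n_{j+1}$ equal $n\in(N_j,N_{j+1}]$ with probability $g_n\Phi(n)^{-2}/Z_j$. On this event $\Pi_{j+1}\le2Q_j\Phi(n)$, so $\EE(\Pi_{j+1}^2\One_{\{n_{j+1}=n\}})\le g_n$. Thus $V_1(r)\le1+G(r)^2$, and Theorem \ref{thm:comparison}(b) gives the counterexample.
\end{proof}

For $\Phi(t)=t^2$, summation by parts turns the series into an integral test. Example \ref{ex:intrinsic}, together with the fact that the metrics in Theorem \ref{thm:comparison}(b) are then intrinsic, gives the sharp theorem for arbitrary jumps.

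\begin{corollary}\label{cor:intrinsic}
Let $\varrho$ be a finite intrinsic metric with compact balls, and let $u$ be a solution for $\lambda$ with $(1+|\cdot|)^{-2}u\in L^2$. Then $\lambda\in\sigma(H)$. This applies in particular if $M=O(G)$ for a positive non-decreasing $G$ with
\[
 \int_1^\infty G(r)^2\,r^{-5}\rmd r<\infty.
\]
The first statement is false for every weight with $\inf_r(1+r)^2w(r)=0$ in place of $(1+r)^{-2}$. The second is false for every such $G$ for which the integral diverges.
\end{corollary}

\subsection{The classical growth conditions}
Next we identify the moments under which the usual versions of Shnol's theorem remain true.

\begin{corollary}\label{cor:classical}
Fix $\Phi$ and consider all solutions in all situations where \JP\ holds.
\begin{itemize}
\item[(a)] Those with polynomially bounded $M$ are all spectral if and only if $\log\Phi(t)/\log t\to\infty$.
\item[(b)] Those with $\lim r^{-1}\log M(r)=0$ are all spectral if and only if $\liminf t^{-1}\log\Phi(t)>0$.
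\item[(c)] Those with $\liminf r^{-1}\log M(r)=0$ are all spectral if and only if $\Phi$ takes the value $\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
If $w(|\cdot|)u\in L^2$, then $M=O(1/w)$. Conversely, $w(|\cdot|)u\in L^2$ holds for $1/w(r)=(1+r)(1+M(r+1))$. By Theorem \ref{thm:main}, we must decide when all weights whose reciprocal has the stated growth are admissible.

(a) Suppose that for each $p$ we have $\Phi(t)\ge c_pt^p$ with $c_p>0$. Then $(1+r)^{-p}$ is admissible by Theorem \ref{thm:regular}(a), the constant $c_p$ being absorbed in $\eps$. Otherwise $\Phi(t)\le t^p$ for some $p$ and arbitrarily large $t$, and \eqref{eq:necessary} applies to $(1+r)^{-p-1}$.

(b) If the limit inferior is positive, then for each $\eps$ there is $\gamma>0$ with $1+\eps\Phi(t)\ge e^{\gamma t}$ for $t\ge1$. Hence $\Pi_j\ge e^{\gamma n_j}$, and $w(n_j)\Pi_j\to\infty$. Otherwise choose integers $t_i\to\infty$ with $\gamma_i:=t_i^{-1}\log(t_i\Phi(t_i))\to0$. The weight $w(r):=\exp(-\sup_i\gamma_i(r\wedge t_i))$ satisfies $r^{-1}\log w(r)\to0$ and $w(t_i)\Phi(t_i)\le1/t_i$, so \eqref{eq:necessary} applies.

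(c) If $\Phi(s)=\infty$, all steps of a chain are shorter than $s$. For $n_j\le r<n_{j+1}$ we then have $w(n_j)\Pi_j\ge w(r)(1+\eps)^{r/s-1}$, which is unbounded in $r$. If $\Phi$ is finite, take $\eps=1$ and choose a chain successively with $\log(2^j\Pi_j)/n_{j+1}\to0$. The weight equal to $2^{-j}/\Pi_j$ on $[n_j,n_{j+1})$ has the stated growth and is not admissible.
\end{proof}

\subsection{Polynomial kernels and $\alpha$-stable processes}
Let $\varrho$ be a finite metric with compact balls such that $\varrho\wedge1$ is intrinsic. For some $d,\alpha,N>0$ assume the following.
\begin{itemize}
\item[(P1)] Every ball of radius $r\ge1$, with any centre, has measure at most $Cr^d$.
\item[(P2)] $J\le C\varrho^{-d-\alpha}\,m\otimes m$.
\item[(P3)] $\|f\|^2\le\delta\,\calE(f)+C\delta^{-N}\|f\|_{L^1}^2$ for $f\in\calD\cap L^1$ and $0<\delta\le1$.
\end{itemize}
By (P1) and (P2), assumption \JP\ holds with $\Phi(t)=t^{\alpha/2}$.

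\begin{theorem}\label{thm:poly}
Under these assumptions every solution with
\begin{equation}\label{eq:tail}
 \int|u(x)|(1+|x|)^{-d-\alpha}\rmd m(x)<\infty
\end{equation}
is spectral. If in addition $J\ge c\,\varrho^{-d-\alpha}\,m\otimes m$ on $\{\varrho>1\}$ for some $c>0$, then every solution is spectral.
\end{theorem}

\begin{proof}
Assume \eqref{eq:tail}. Constants may depend on $u$.

\smallskip
\textit{Claim.} There is $L\ge1$ with $M(r)^2\le Cr^L$ for $r\ge1$.

Proof of the claim. Let $r\le t<t'\le r+1$ and $\tau:=(t'-t)/2$. Apply \eqref{eq:diagonal} with $f=u$ and $\eta(x)=((t+\tau-|x|)\wedge\tau)^+$. The local term and the pairs in $B_{t'}\times B_{t'}$ contribute at most $M(t')^2$. For the other contributing pairs we may assume $x\in B_{t+\tau}$ and $y\notin B_{t'}$, and then $\varrho(x,y)\ge\tau(1+|y|)/(3r)$. Using (P2), \eqref{eq:tail} and \eqref{eq:coercive}, we obtain
\[
 \calE(\eta u)\le C_1M(t')^2+C(r/\tau)^{2(d+\alpha)},\qquad \|\eta u\|_{L^1}\le Cr^{d+\alpha},
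\]
with $C_1\ge1$. Since $\|\eta u\|\ge\tau M(t)$, condition (P3) with $\delta=\tau^2/(2C_1)$ yields
\[
 M(t)^2\le\tfrac12M(t')^2+C\Bigl(\frac{r}{t'-t}\Bigr)^L
\]
for some $L\ge1$. We now use a standard iteration, as in \cite{GG}. Choose $\theta\in(0,1)$ with $\theta^L>1/2$ and apply the inequality along $t_i=r+1-\theta^i$, $i\ge0$. As $M(r+1)<\infty$ and $\sum_i(2\theta^L)^{-i}<\infty$, the claim follows.

\smallskip
Suppose that $u$ is not spectral, so that \eqref{eq:cut} holds. Put
\[
 a(r):=r^{-d/2}M(r),\qquad Y(r):=\int_{|y|>r}|u(y)|\,|y|^{-d-\alpha}\rmd m(y).
\]
Let $s\ge s_0$ and $r\ge s\vee l_0$. The shells $S_{l,s}$ with $l=r+2si$, $0\le i\le r/(2s)$, are disjoint subsets of $B_{4r}$. So $\|u\One_{S_{l,s}}\|^2\le(2s/r)M(4r)^2$ for some $l\in[r,2r]$. In $T(l,s)$ we estimate the part with $y\in B_{4r}$ by \eqref{eq:schur}. In the remaining part $x\in B_{3r}$ and $\varrho(x,y)\ge|y|/4$, so (P1) and (P2) bound it by $Cr^{d/2}Y(r)$. Thus
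\[
 a(r)\le C\bigl((s/r)^{1/2}+s^{-\alpha/2}\bigr)a(4r)+CY(r),
\]
with $C$ independent of $r$ and $s$. Fixing $s$ large, we get $a(r)\le4^{-L}a(4r)+CY(r)$ for all large $r$. We iterate this, using the claim and the monotonicity of $Y$, and find $a(r)\le CY(r)$ for all large $r$. The Cauchy--Schwarz inequality on dyadic shells now gives
\[
 Y(r)\le C\sum_{i\ge1}(2^ir)^{-\alpha}a(2^ir)\le Cr^{-\alpha}Y(r).
\]
Hence $Y(r)$, and with it $M(r)$, vanishes for all large $r$. This contradicts $u\ne0$.

Finally, assume the lower bound on $J$ and let $u$ be any solution. Take $\varphi=\eta_lu\ne0$. Absolute convergence of the jump integral in $h(u,\varphi)$ gives a point $x$ with
\[
 \int_{|y|>l+2}|u(x)-u(y)|\,\varrho(x,y)^{-d-\alpha}\rmd m(y)<\infty.
\]
In view of (P1), this implies \eqref{eq:tail}.
\end{proof}

\begin{example}
Let $\calE$ be the form of $(-\Delta)^{\alpha/2}$ on $\RR^d$, $0<\alpha<2$, and let $\varrho$ be a small multiple of the Euclidean distance. Then $\varrho\wedge1$ is intrinsic by (F4). Condition (P3) follows by splitting the Fourier integral at $|\xi|=\delta^{-1/\alpha}$. So for $H=(-\Delta)^{\alpha/2}+\nu$, the existence of any solution for $\lambda$ implies $\lambda\in\sigma(H)$. In particular, the growth hypothesis in \cite[Section 14.4]{FLW} can be dropped. If Theorem \ref{thm:converse} applies, then $\sigma(H)$ is the closure of the set of all generalized eigenvalues.
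\end{example}

\begin{example}
On $\ZZ^d$ with counting measure, (P3) is trivial. Let $J$ be bounded by a multiple of the Euclidean distance to the power $-d-\alpha$, with any $\alpha>0$, and take $\varrho$ as before. Then every solution with $|u(x)|\le C(1+|x|)^\beta$ and $\beta<\alpha$ is spectral. Han's theorem \cite{Han}, which also covers complex matrices, requires $\alpha>d$ and $\beta<\alpha-d/2$.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:converse}}

We use the Hilbert--Schmidt method of eigenfunction expansions \cite{PSW,BS,LT}. The additional point is to apply it in norms that control the energy and the jumps.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $O_n$ be relatively compact open sets increasing to $X$. Choose $\zeta_n\in\calD\cap C_c(X)$ with $0\le\zeta_n\le1$ and $\zeta_n=1$ on $O_n$. For functions $f$ with $\zeta_nf\in\calD(h)$ for all $n$, put
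\[
 \|f\|_{(n)}^2:=\|Wf\|^2+\|\zeta_nf\|_+^2+\int f^2\rmd\mu^{(b)}(\zeta_n).
\]
The function $g=(1-\zeta_n)f$ vanishes on $O_n$, and $|g(x)-g(y)|=|f(y)|\,|\zeta_n(x)-\zeta_n(y)|$ for $x\in O_n$. Writing $f=\zeta_nf+g$, we find
\begin{equation}\label{eq:seminorm}
 \mu^{(b)}(f)(O_n)\le2\|f\|_{(n)}^2,\qquad |h(f,\varphi)|+|(f,\varphi)|\le C\|f\|_{(n)}\|\varphi\|_+
\end{equation}
for all $\varphi\in\calD_c(h)$ supported in $O_n$.

Let $f_0\in\calH$ have maximal spectral type, with spectral measure $\omega$. Let $(g_i)$ be an orthonormal basis of $L^2(\omega)$. The vectors $v_i:=g_i(H)f_0$ are orthonormal. Put $e_i:=e^{-2tH}v_i$. If $Q:\calH\to L^\infty$ is bounded, then testing with finite rational combinations of the $v_i$ shows $\sum_i(Qv_i)^2\le\|Q\|^2$ almost everywhere. Consequently,
\[
 \sum_i(He_i)^2\le C\ \text{ almost everywhere},\qquad \sum_ie_i^2\le C\ \text{ quasi-everywhere},
\]
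the latter by quasi-continuity of the partial sums. Since $\calD\cap L^\infty$ is an algebra, the computation leading to \eqref{eq:diagonal} is valid for $\zeta_n$ and $e_i$. It gives
\[
 h(\zeta_ne_i)\le(He_i,\zeta_n^2e_i)+\int e_i^2\rmd\mu^{(d)}(\zeta_n).
\]
With \eqref{eq:coercive} we conclude that
\[
 \sum_i\|e_i\|_{(n)}^2\le C\bigl(\|W\|^2+\|\zeta_n\|^2+\calE(\zeta_n)\bigr)<\infty.
\]

Put $u_\lambda^N:=\sum_{i\le N}g_i(\lambda)e_i$. By orthonormality of the $g_i$,
\[
 \int\|u^{N'}_\lambda-u^N_\lambda\|_{(n)}^2\rmd\omega(\lambda)=\sum_{N<i\le N'}\|e_i\|_{(n)}^2.
\]
Choose an increasing sequence $N_k$ with $\sum_{i>N_k}\|e_i\|^2_{(n)}\le4^{-k}$ for $n\le k$. For $\omega$-almost every $\lambda$, the sequence $(u_\lambda^{N_k})_k$ is then Cauchy in each $\|\cdot\|_{(n)}$. Convergence in $\calD(h)$ implies quasi-everywhere convergence of a subsequence. So there is a function $u_\lambda$ with $\zeta_nu_\lambda\in\calD(h)$ and $\|u_\lambda^{N_k}-u_\lambda\|_{(n)}\to0$ for all $n$. Thus $Wu_\lambda\in L^2$, and $u_\lambda\in\calD_{loc}(h)\cap\calD^*_{loc}$ by \eqref{eq:seminorm}.

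For $\varphi\in\calD_c(h)$ define $\hat\varphi\in L^2(\omega)$ by $(g(H)f_0,\varphi)=\int g\hat\varphi\rmd\omega$ for $g\in L^2(\omega)$. The numbers $(e_i,\varphi)$ and $h(e_i,\varphi)$ are the coefficients of $e^{-2t\lambda}\hat\varphi$ and $\lambda e^{-2t\lambda}\hat\varphi$ in the basis $(g_i)$. By \eqref{eq:seminorm}, for almost every $\lambda$,
\[
 (u_\lambda,\varphi)=e^{-2t\lambda}\hat\varphi(\lambda),\qquad h(u_\lambda,\varphi)=\lambda e^{-2t\lambda}\hat\varphi(\lambda).
\]
As $\calD(h)$ is separable, there is a countable $\mathcal C\subset\calD_c(h)$ that contains, for each $n$, a $\|\cdot\|_+$-dense subset of the elements supported in $O_n$. Discarding one null set and using \eqref{eq:seminorm} again, we obtain $h(u_\lambda,\varphi)=\lambda(u_\lambda,\varphi)$ for all $\varphi\in\calD_c(h)$.

It remains to show that $u_\lambda\ne0$. The set $\mathcal C$ is dense in $\calH$, because $\zeta_nf\to f$ in $L^2$ for bounded $f\in\calD(h)$. Let $Z_0$ be the set on which all $\hat\varphi$ with $\varphi\in\mathcal C$ vanish. Then $\One_{Z_0}(H)f_0$ is orthogonal to $\mathcal C$, so $\omega(Z_0)=0$. Hence $u_\lambda\neq0$ for $\omega$-almost every $\lambda$. Since $f_0$ has maximal spectral type, the theorem follows.
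\end{proof}

\end{document}
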